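\documentclass{article}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,cite}
\usepackage{enumitem}
\usepackage[breaklinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{\underline{p}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
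\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\op}{o_{\mathbb{P}}}
\newcommand{\Op}{\mathcal{O}_{\mathbb{P}}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\td}{\tilde{d}}
\newcommand{\tc}{\hat{t}_c}

\title{Beyond the Molloy--Reed formula for the almost 2-regular\\ random degree constrained process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the random degree constrained process (RDCP) the edges of $K_n$ are offered in random order, and an edge is kept if both of its endpoints are still below their prescribed degree constraints. Suppose that a fraction $1-\eps$ of the constraints equal $2$ and the others are larger. R\'ath and Sz\H{o}ke~\cite{RS} proved that if the constraints stay bounded, and first $n\to\infty$ and then $\eps\to0$, then the critical time is given to leading order by the Molloy--Reed formula.

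We strengthen this theorem in three ways. First, we remove the common bound on the constraints: the Molloy--Reed formula holds uniformly once the constraints are truncated at $\ln(1/\eps)$, and it can fail without the truncation. Second, for bounded constraints we expand the critical time to all orders in $1/\ln(1/\eps)$. The giant component appears earlier than in the configuration model, by an amount of order $\eps/\ln(1/\eps)$. Third, we let $\eps$ tend to zero with $n$ and find the asymptotic proportion of vertices in the largest component at every step. In particular, if all constraints are at least $2$ and only $o(n)$ of them exceed $2$, then the final graph has a component with $n-o(n)$ vertices with high probability if and only if the total excess over $2$ tends to infinity.

\vspace{0.5em}
\noindent
\textbf{Keywords:} random degree constrained process; giant component; critical time; Riccati equation; configuration model

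\noindent
\textbf{AMS MSC 2020:} 05C80; 60C05; 82B26; 34E05
\end{abstract}

\section{Introduction}\label{sec:intro}

\textbf{Two ways of prescribing degrees.} A random graph with given degrees can be built by pairing half-edges uniformly at random. This is the configuration model, whose phase transition is located by the explicit criterion of Molloy and Reed~\cite{MR95}. It can also be built greedily, by repeatedly joining two uniformly chosen vertices that have room for another edge. This is the \emph{random degree constrained process (RDCP)} of Ruci\'nski and Wormald~\cite{RW92}. For bounded degree sequences that are not nearly regular, the two constructions can be told apart with high probability~\cite{MSW}.

\smallskip

\textbf{Phase transition of the RDCP.} Warnke and Wormald~\cite{WW} proved that the RDCP with bounded constraints has a critical time at which a giant component appears. R\'ath, Sz\H{o}ke and Warnke~\cite{RSW} showed that this is the time when the principal eigenvalue of a certain integral operator reaches $1$. No closed formula for it is known.

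\smallskip

\textbf{Almost $2$-regular RDCP.} R\'ath and Sz\H{o}ke~\cite{RS} found the leading asymptotics of the critical time when almost all constraints equal $2$, and observed that it agrees with the Molloy--Reed prediction. Their theorem assumes a common bound on the constraints, has no error term, and requires the fraction of \emph{hubs} (vertices with constraint at least $3$) to be fixed while $n\to\infty$. We address each of these three restrictions.

\smallskip

\textbf{Two methods.} Our analytic results come from an exact identity, which says that the critical time solves a Molloy--Reed equation with a non-negative quadratic correction. Our results on a vanishing fraction of hubs come from a direct probabilistic argument, which finds an exact configuration model inside the last stage of the RDCP.

\smallskip

\textbf{Structure of the rest of Section~\ref{sec:intro}.} Sections~\ref{subsec:model} and~\ref{subsec:tc} contain the definitions and the theorem of~\cite{RS}. Our results are stated in Sections~\ref{subsec:main} and~\ref{subsec:finite}. Section~\ref{subsec:lit} discusses related work, and Section~\ref{subsec:structure} is a guide to the proofs.

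\subsection{The random degree constrained process}\label{subsec:model}

\begin{definition}[RDCP]
Let $d\colon[n]\to\{1,2,\dots\}$ be given. A vertex $v$ is \emph{saturated} if its degree equals its \emph{constraint} $d(v)$. The graph $G^{n,0}$ on $[n]$ has no edges, and $G^{n,\ell+1}$ arises from $G^{n,\ell}$ by joining a uniformly chosen pair of non-adjacent unsaturated vertices. If there is no such pair, then $G^{n,\ell+1}:=G^{n,\ell}$. The \emph{final graph} is denoted by $G^{n,\infty}$.

In the \emph{continuous-time} RDCP each non-adjacent unsaturated pair is joined at rate $1/n$.
\end{definition}

We write $C_1(G)$ and $C_2(G)$ for the numbers of vertices in the two largest components of $G$. We abbreviate `with probability tending to $1$ as $n\to\infty$' to whp, and use $\op$ and $\Op$ in the usual way.

\subsection{Critical time}\label{subsec:tc}

\begin{notation}[Constraint distributions]
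For $\Delta\ge3$ let $\cP_\Delta$ be the set of probability distributions $\up=(p_k)$ on $\{2,\dots,\Delta\}$ with $p_2<1$, and let $\cP:=\bigcup_\Delta\cP_\Delta$. Given $\up\in\cP$, let $D$ have distribution $\up$, and put
\[
\eps:=1-p_2,\qquad L:=\ln(1/\eps),\qquad \Upsilon:=\ev[D(D-2)],\qquad \tD:=D\wedge L.
\]
\end{notation}

Let the constraints be i.i.d.\ with distribution $\up\in\cP$. By \cite[Theorem~1.6]{WW} there is a \emph{critical time} $t_c=t_c(\up)$ such that whp $C_1(G^{n,\lfloor sn\rfloor})$ is $\cO(\ln n)$ for fixed $s<t_c$ and of order $n$ for fixed $s>t_c$. The corresponding time of the continuous-time process is denoted by $\tc=\tc(\up)$.

The main result of R\'ath and Sz\H{o}ke \cite[Theorems~1.6 and~1.13]{RS} is that for fixed $\Delta$, as $\eps\to0$ within $\cP_\Delta$,
\begin{equation}\label{eq:RS}
1-t_c\sim\tfrac12\,\ev[(D-1)(D-2)]\qquad\text{and}\qquad \tc\sim1/\Upsilon.
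\end{equation}
If the edges of the configuration model with degree distribution $\up$ are added in random order, then the Molloy--Reed criterion gives the critical time
\begin{equation}\label{eq:MR}
t_c^*:=\frac{(\ev D)^2}{2\,\ev[D(D-1)]}=\frac{(\ev D)^2}{2(\ev D+\Upsilon)},
\end{equation}
see \cite[Remark~1.7]{RS}. The first relation in \eqref{eq:RS} says that $t_c^*-t_c=o(\eps)$.

\subsection{Almost 2-regular RDCP}\label{subsec:main}

The constants in our first theorem do not depend on $\Delta$.

\begin{theorem}[Truncated Molloy--Reed formula]\label{thm:uniform}
There are absolute constants $\eps_0,C>0$ such that every $\up\in\cP$ with $\eps\le\eps_0$ satisfies
\[
\left|\frac{2(1-t_c)}{\ev[(\tD-1)(\tD-2)]}-1\right|\le\frac{C}{\sqrt L}
\qquad\text{and}\qquad
\left|\,\tc\cdot\ev[\tD(\tD-2)]-1\right|\le\frac{C}{\sqrt L}.
\]
\end{theorem}

\begin{remark}[The range of validity of \eqref{eq:RS}]
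Along a sequence in $\cP$ with $\eps\to0$, each relation in \eqref{eq:RS} holds if and only if truncation at $L$ changes the expectation in it by a factor $1+o(1)$. This is always so if $\Delta\le(1+o(1))L$. If instead all hubs have constraint $(a+o(1))L$ with $a>1$, then both relations are wrong by the factor $a^2$. Intuitively, a hub has time to collect only about $L$ edges before the giant appears. We still assume that each individual $\up$ has finite support, since this is the setting in which \cite{WW,RSW} construct the critical time.
\end{remark}

For bounded constraints we can be much more precise. Let
\[
\psi(x):=\int_0^x\frac{\e^y}{1+y}\dd y\qquad\text{and}\qquad x_*:=\psi^{-1}(1/\Upsilon).
\]

\begin{theorem}[Higher-order asymptotics]\label{thm:higher}
Fix $\Delta\ge3$. As $\eps\to0$, uniformly in $\up\in\cP_\Delta$,
\begin{align}
\tc&=\frac1\Upsilon+\frac{2p_\Delta}{\Upsilon}\cdot\frac{L^{\Delta-2}}{(\Delta-2)!}+\cO\big(L^{\Delta-3}\ln L\big),\label{eq:higher_cont}\\
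t_c&=\frac{\ev D-(x_*+2)\e^{-x_*}}{2}+p_\Delta\Upsilon\cdot\frac{L^{\Delta-2}}{(\Delta-2)!}+\cO\big(\eps^2L^{\Delta-3}\ln L\big).\label{eq:higher_disc}
\end{align}
Consequently, for every fixed $J\ge1$,
\begin{equation}\label{eq:gap}
t_c^*-t_c=\frac\Upsilon2\sum_{j=1}^J\frac{j!+(j-1)!}{(1+x_*)^j}+\cO\left(\frac{\eps}{L^{J+1}}\right),
\quad\text{and in particular}\quad
t_c^*-t_c\sim\frac{\ev[D(D-2)]}{\ln(1/\eps)}.
\end{equation}
\end{theorem}

Thus the agreement with the configuration model ends at the leading order. For example, if $p_3=\eps$, then $t_c=1-\eps-(3+o(1))\eps/L$ and $\tc=\frac1{3\eps}+\frac23L+\cO(\ln L)$.

\subsection{A vanishing fraction of hubs}\label{subsec:finite}

Now the constraints are deterministic and may depend on $n$. They need not be bounded, and the value $1$ is allowed. Random constraints can be treated by conditioning on them.

\begin{notation}[Special vertices]\label{not:finite}
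A vertex is \emph{ordinary} if its constraint is $2$ and \emph{special} otherwise. Let $\cH$ be the set of special vertices and $h:=|\cH|$. If $h\ge1$, let
\[
L_n:=\lceil\ln(n/h)\rceil,\qquad \td(v):=d(v)\wedge L_n,\qquad S:=\sum_{v\in\cH}\td(v),\qquad u(\ell):=\Big(\sum_{v\in[n]}\td(v)-2\ell\Big)_+.
\]
Let $\xi_n(\ell)$ be the smallest fixed point in $[0,1]$ of
\begin{equation}\label{eq:fn}
f_{n,\ell}(z):=\frac{1}{u(\ell)+S}\Big(u(\ell)+\sum_{v\in\cH}\td(v)\,z^{\td(v)-1}\Big).
\end{equation}
\end{notation}

\begin{theorem}[Size of the giant component]\label{thm:giant}
Assume that $h=o(n)$ and $\sum_{v\in\cH}d(v)\to\infty$. Then for every sequence $\ell=\ell(n)\in\mathbb{N}\cup\{\infty\}$,
\[
C_1(G^{n,\ell})=\big(1-\xi_n(\ell)^2\big)\,n+\op(n)\qquad\text{and}\qquad C_2(G^{n,\ell})=\op(n).
\]
\end{theorem}

\begin{corollary}[Threshold and final graph]\label{cor:final}
Assume that $h=o(n)$ and that all constraints are at least $2$.
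\begin{enumerate}[label={\upshape(\alph*)}]
\item Suppose that $h\to\infty$ and that all constraints are at most a fixed $\Delta$. Let
\[
\ell_c:=n-\tfrac12\sum_{v\in[n]}(d(v)-1)(d(v)-2).
\]
Then $C_1(G^{n,\ell_c})=\op(n)$, while $C_1(G^{n,\lceil\ell_c+\gamma h\rceil})\ge\gamma n/\Delta^3$ whp for each fixed $\gamma\in(0,1)$.
\item We have $C_1(G^{n,\infty})=n-\op(n)$ if and only if $\sum_{v\in[n]}(d(v)-2)\to\infty$.
\end{enumerate}
\end{corollary}

Part (a) extends the threshold \eqref{eq:RS} to the whole range $1\ll h\ll n$. If all hubs have constraint $3$, then Theorem~\ref{thm:giant} says that after $n+sh$ steps, $-1\le s\le\frac12$, the giant contains asymptotically a fraction $1-(1-2s)^2/9$ of the vertices. Part (b) addresses the question about the largest component of the almost $2$-regular final graph that \cite[Section~1.3]{RS} attributes to Warnke and Wormald. We do not study the critical window, or the order of the components of size $o(n)$.

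\subsection{Further related literature}\label{subsec:lit}

\textbf{Time change and differential equations.} The time scale in which offers reach an unsaturated vertex at unit rate comes from~\cite{RSW}; the balls-in-bins model of~\cite{RW23} is a close relative. Harangi and M\'arton~\cite{HM} use the same time scale to disprove Wormald's contiguity conjecture for the random $d$-process with $d\ge31$. Differential equations for the critical time appear in \cite{BK,WW,RSW}. We apply the classical Riccati substitution to the equation of~\cite{RSW}, and center it at the explicit eigenfunction of the $2$-regular case found in \cite[Section~2.3]{RS}.

\smallskip

\textbf{Almost $2$-regular configuration model.} This model is discussed in~\cite{JL} and studied by Federico~\cite{F}. It was suggested in \cite[Remark~1.9]{RS} that the late phase of the RDCP resembles percolation on it, and Theorem~\ref{thm:giant} supports this at the level of macroscopic components. We use two standard devices from this area: suppressing vertices of degree $2$ (see e.g.~\cite{JPRR}) and treating unused half-edges as leaves (see~\cite{J}).

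\subsection{Structure of the rest of this paper}\label{subsec:structure}

In Section~\ref{sec:analytic} we state an exact equation for the critical time, derive Theorems~\ref{thm:uniform} and~\ref{thm:higher} from it, and then prove the equation. In Section~\ref{sec:giant} we describe the RDCP at a suitable stopping time, derive Theorem~\ref{thm:giant}, and then prove the description and Corollary~\ref{cor:final}. The two sections are independent and have separate notation.

\section{Asymptotics of the critical time}\label{sec:analytic}

\subsection{An equation for the critical time}\label{subsec:equation}

\begin{notation}[Poisson functionals]
Let $\up\in\cP$ and $q_k:=\pr(D\ge k)$. Let $X_x$ be a Poisson variable with mean $x$, independent of $D$, and let $\pi_k(x):=\pr(X_x=k)$ and $N_x:=D\wedge X_x$. Define
\begin{align*}
Q(x)&:=\sum_{j\ge0}q_{j+1}\pi_j(x), & R(x)&:=\sum_{j\ge0}q_{j+2}\pi_j(x),\\
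\Phi(x)&:=\sum_{k\ge3}k(k-2)p_k\,\pr(X_x>k), & M(x)&:=\ev[N_x(N_x-2)_+].
\end{align*}
We split $Q=Q_2+\kappa$, where $Q_2(x):=(1+x)\e^{-x}$ and $\kappa(x):=\sum_{j\ge2}q_{j+1}\pi_j(x)$. Thus $\psi'=1/Q_2$.
\end{notation}

The only facts about the RDCP needed in this section are the following. They are contained in \cite[Proposition~1.20, Theorem~1.45, Lemmas~4.8, 4.10 and~4.15]{RSW}; we use the formulation of \cite[Proposition~2.4 and Theorem~2.10]{RS}.

\begin{proposition}[Spectral characterization]\label{prop:spectral}
Let $\up\in\cP$, let $\lambda$ solve $\lambda'=Q(\lambda)$ with $\lambda(0)=0$, and let $H(t):=-\frac{\mathrm{d}}{\mathrm{d}t}R(\lambda(t))$, a probability density on $\mathbb{R}_+$. There is a function $w\in L^2(\mathbb{R}_+,H)$, positive on $(0,\infty)$, such that
\begin{equation}\label{eq:eigen}
w(t)=\int_0^\infty H(s)\,w(s)\,(\tc\wedge t\wedge s)\dd s,\qquad t\ge0.
\end{equation}
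Moreover, $2t_c=\int_0^{\tc}\lambda'(s)^2\dd s$.
\end{proposition}

The function $\lambda$ is an increasing bijection of $[0,\infty)$. Put $x_c:=\lambda(\tc)$ and $\mu:=x_c\e^{-x_c}$. Substituting $x=\lambda(s)$ and using $\frac{\mathrm{d}}{\mathrm{d}x}\ev N_x=Q(x)$, we get
\begin{equation}\label{eq:times}
\tc=\int_0^{x_c}\frac{\mathrm{d}x}{Q(x)},\qquad 2t_c=\int_0^{x_c}Q(x)\dd x=\ev N_{x_c}.
\end{equation}
So our task is to locate $x_c$. The next two lemmas are the key to this.

\begin{lemma}[Exact equation]\label{lem:exact}
For every $\up\in\cP$ we have $x_c<\infty$, and there is a continuous function $Y$ on $[0,x_c]$ with $Y(x)=o(x)$ as $x\to0$ such that
\begin{equation}\label{eq:Y}
Y(x)=\Phi(x)+\cE(x),\qquad\text{where}\qquad\cE(x):=\int_0^x\frac{Y(y)^2}{y^2Q(y)}\dd y,
\end{equation}
and
\begin{equation}\label{eq:exact}
\mu=M(x_c)+\cE(x_c).
\end{equation}
\end{lemma}

Since $\mu=\pr(N_{x_c}=1)$, equation \eqref{eq:exact} reads $\ev[N_{x_c}(N_{x_c}-2)]+\cE(x_c)=0$. Without the term $\cE(x_c)$ this would be the Molloy--Reed equation for the distribution of $N_{x_c}$.

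\begin{lemma}[Uniform estimates]\label{lem:apriori}
If $\eps$ is below a suitable absolute constant, then, with absolute implied constants,
\begin{enumerate}[label={\upshape(\alph*)}]
\item $x_c=L+\cO(\ln L)$;
\item $\cE(1)=\cO(\eps^2)$ and $\cE(x_c)=\cO(\mu/L^2)$;
\item $\kappa(x)/Q_2(x)\le1/(1+x_c)$ for $x\in[0,x_c]$.
\end{enumerate}
\end{lemma}

We prove both lemmas in Section~\ref{subsec:riccati}. We will also use that repeated integration by parts gives, for fixed $J\ge0$ and $x\to\infty$,
\begin{equation}\label{eq:psi}
\psi(x)=\e^x\Big(\sum_{j=0}^J\frac{j!}{(1+x)^{j+1}}+\cO(x^{-J-2})\Big).
\end{equation}

\subsection{Asymptotics without a common bound on the constraints}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
All implied constants in this proof are absolute, and we assume $L\ge3$. For $d,y\ge0$, concavity of $y\mapsto d\wedge y$ gives
\begin{equation}\label{eq:concave}
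|d\wedge y-d\wedge L|\le(d\wedge L)\cdot\frac{|y-L|}{L}.
\end{equation}
Let $\theta:=|X_{x_c}-L|/L$. This variable is independent of $D$, and $\ev\theta^2=\cO(1/L)$ by Lemma~\ref{lem:apriori}(a). By \eqref{eq:concave},
\[
|N_{x_c}-\tD|\le\tD\,\theta\qquad\text{and}\qquad|N_{x_c}^2-\tD^2|\le\tD^2(2\theta+\theta^2).
\]
The increments of $y\mapsto(y-2)_+$ and $y\mapsto y(y-2)_+$ on $\mathbb{R}_+$ are bounded by those of $y$ and $y^2$, respectively. If $D=2$, then both functions vanish at $N_{x_c}$ and at $\tD$. If $D\ge3$, then $\tD^2\le3\tD(\tD-2)$. Writing $\widetilde\Upsilon:=\ev[\tD(\tD-2)]$, we conclude that
\[
M(x_c)=\widetilde\Upsilon\big(1+\cO(L^{-1/2})\big),\qquad \ev(N_{x_c}-2)_+=\ev[\tD-2]+\cO(\widetilde\Upsilon L^{-1/2}).
\]
By \eqref{eq:exact} and Lemma~\ref{lem:apriori}(b), also $\mu=\widetilde\Upsilon(1+\cO(L^{-1/2}))$.

Now \eqref{eq:times}, Lemma~\ref{lem:apriori}(c) and \eqref{eq:psi} give $\tc=\psi(x_c)(1+\cO(1/L))=(1+\cO(1/L))/\mu$, which proves the second assertion. Since $\ev[N_x\wedge2]=2-(2+x)\e^{-x}$, we also get from \eqref{eq:times} that
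\[
2(1-t_c)=\mu\Big(1+\frac2{x_c}\Big)-\ev(N_{x_c}-2)_+=\ev[(\tD-1)(\tD-2)]+\cO(\widetilde\Upsilon L^{-1/2}).
\]
The first assertion follows because $\widetilde\Upsilon\le\frac32\ev[(\tD-1)(\tD-2)]$.
\end{proof}

\subsection{Higher-order terms}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Implied constants may now depend on $\Delta$; in particular $\Upsilon$ is of order $\eps$. Put
\[
a(x):=\frac{p_\Delta\,x^{\Delta-2}}{(\Delta-1)!},\qquad A:=\frac{a(L)}{\Upsilon},\qquad\eta:=L^{\Delta-3}\ln L,\qquad Z(x):=\Upsilon+\cE(x).
\]
From the definitions,
\begin{align*}
\Upsilon-M(x)&=\sum_{k\ge3}p_k\sum_{j<k}\big[k(k-2)-j(j-2)_+\big]\pi_j(x),\\
\Upsilon-\Phi(x)&=\sum_{k\ge3}k(k-2)p_k\sum_{j\le k}\pi_j(x).
\end{align*}
We isolate the highest power of $x$ in these sums and in $\kappa$. As $\Delta(\Delta-2)-(\Delta-1)(\Delta-3)=2\Delta-3$, for $x\ge1$ we obtain
\begin{align}
\Upsilon-M(x)&=x\e^{-x}\big[(2\Delta-3)a(x)+\cO(\eps x^{\Delta-3})\big],\label{eq:topM}\\
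\Upsilon-\Phi(x)&=x^2Q_2(x)\big[a'(x)+\cO(\eps x^{\Delta-4})\big],\label{eq:topPhi}\\
\kappa(x)&=Q_2(x)\big[a(x)+\cO(\eps x^{\Delta-3})\big].\label{eq:topkappa}
\end{align}

First we evaluate $1/Z$ at $x_c$. By \eqref{eq:exact} and \eqref{eq:topM},
\[
Z(x_c)=\mu+\Upsilon-M(x_c)=\mu\big[1+(2\Delta-3)a(x_c)+\cO(\eps L^{\Delta-3})\big].
\]
Together with Lemma~\ref{lem:apriori}, this shows that $\mu$ and all values of $Z$ on $[0,x_c]$ equal $\Upsilon(1+\cO(L^{-2}))$. Hence $a(x_c)/\mu$ and $a(x_c)/\Upsilon$ are both $A+\cO(\eta)$, and
\begin{equation}\label{eq:Zend}
\frac1{Z(x_c)}=\frac1\mu-(2\Delta-3)A+\cO(\eta).
\end{equation}

Next we integrate the differential equation of $1/Z$. By \eqref{eq:Y} we have $Y=Z-(\Upsilon-\Phi)$, so
\[
-\Big(\frac1Z\Big)'=\frac1{x^2Q}\Big(1-\frac{\Upsilon-\Phi}{Z}\Big)^2,
\]
and the squared factor lies in $[0,1]$. Let $x\in[1,x_c]$. By \eqref{eq:topkappa}, replacing $Q$ with $Q_2$ costs $\cO(\eps\e^xx^{\Delta-5})$. This is $\cO(x^{\Delta-4})$, because $\eps\e^x/x\le\eps/\mu=\cO(1)$. Now expand the square and use \eqref{eq:topPhi}. The linear term is $-2a'(x)/\Upsilon+\cO(x^{\Delta-4})$, and the quadratic term is $\cO(x^{2\Delta-3}\e^{-x})$. Therefore
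\[
-\Big(\frac1Z\Big)'(x)=\frac{\e^x}{x^2(1+x)}-\frac{2a'(x)}{\Upsilon}+\cO(x^{\Delta-4}).
\]
The first term on the right is the derivative of $\psi(x)-\e^x/x$. Also $1/Z(1)=1/\Upsilon+\cO(1)$ by Lemma~\ref{lem:apriori}(b). Integration over $[1,x_c]$ gives
\[
\frac1\Upsilon-\frac1{Z(x_c)}=\psi(x_c)-\frac1\mu-2A+\cO(\eta),
\]
and by \eqref{eq:Zend} we arrive at
\begin{equation}\label{eq:psixc}
\psi(x_c)=\frac1\Upsilon+(2\Delta-1)A+\cO(\eta).
\end{equation}

It remains to convert \eqref{eq:psixc} to the two time scales. For fixed $j$ we have $\int_1^xy^j\e^y\dd y=x^j\e^x(1+\cO(1/x))$, and $\kappa\le\eps$ on $[0,1]$. So \eqref{eq:times} and \eqref{eq:topkappa} give
\[
\psi(x_c)-\tc=\int_0^{x_c}\frac{\kappa}{Q_2\,Q}\dd x=\frac{a(x_c)}{\mu}+\cO(L^{\Delta-3})=A+\cO(\eta).
\]
Thus $\tc=1/\Upsilon+(2\Delta-2)A+\cO(\eta)$, which is \eqref{eq:higher_cont}.

Define $\varphi$ by $\varphi(\psi(x)):=\int_x^\infty Q_2(y)\dd y=(x+2)\e^{-x}$. Then $\varphi'(\psi(x))=-Q_2(x)^2$, so $\varphi'(t)=-t^{-2}(1+\cO(1/\ln t))$ by \eqref{eq:psi}. Hence \eqref{eq:psixc} and \eqref{eq:topkappa} yield
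\[
\int_{x_c}^\infty Q_2\dd x=(x_*+2)\e^{-x_*}-\Upsilon^2\big[(2\Delta-1)A+\cO(\eta)\big],\qquad\int_{x_c}^\infty\kappa\dd x=\Upsilon^2\big[A+\cO(\eta)\big].
\]
Since $2t_c=\ev D-\int_{x_c}^\infty Q\dd x$, we obtain \eqref{eq:higher_disc}.

Finally, $t_c^*=\frac12(\ev D-\Upsilon)+\cO(\eps^2)$ by \eqref{eq:MR}, and $\Upsilon\psi(x_*)=1$. Therefore
\[
t_c^*-t_c=\frac\Upsilon2\big[(x_*+2)\e^{-x_*}\psi(x_*)-1\big]+\cO(\eps^2L^{\Delta-2}).
\]
Now \eqref{eq:gap} follows from \eqref{eq:psi}, which also shows that $x_*\sim L$.
\end{proof}

\subsection{The Riccati equation}\label{subsec:riccati}

In this section we prove the two lemmas of Section~\ref{subsec:equation}. Let $B(x):=xQ(x)-x^2R(x)$. We have $x\pi_{k-1}=k\pi_k$ and $\pr(N_x=k)=p_k\pr(X_x>k)+q_k\pi_k(x)$, so
\begin{equation}\label{eq:B}
B(x)=x\e^{-x}-\sum_{k\ge3}k(k-2)q_k\pi_k(x)=x\e^{-x}+\Phi(x)-M(x).
\end{equation}
Similarly, from $Q'=-\sum_jp_{j+1}\pi_j$ and $R'=-\sum_jp_{j+2}\pi_j$ we get
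\begin{equation}\label{eq:Phi}
xQ'(x)-x^2R'(x)=\sum_{k\ge3}k(k-2)p_k\pi_k(x)=\Phi'(x).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
For the moment we allow $\tc=x_c=\infty$. The function $Hw$ is integrable. By \eqref{eq:eigen}, $w$ is continuous, non-decreasing, zero at $0$ and constant after $\tc$. For $t<\tc$,
\begin{equation}\label{eq:wprime}
w'(t)=\int_t^\infty H(s)w(s)\dd s\ge w(t)R(\lambda(t)).
\end{equation}
If $\tc<\infty$, then equality holds for the left derivative at $t=\tc$. Note that $w'(0)>0$ and $w''=-Hw$ on $[0,\tc)$.

Define $z$ by $z(\lambda(t)):=w'(t)/w(t)$, and let $Y(x):=xQ(x)-x^2z(x)$. As $x\to0$ we have $xz(x)\to1$, so $Y(x)=o(x)$. The equation $w''=-Hw$ becomes $z'=R'-z^2/Q$. Hence
\[
Y'=xQ'-x^2R'+\frac{(Q-xz)^2}{Q}\stackrel{\eqref{eq:Phi}}{=}\Phi'+\frac{Y^2}{x^2Q},
\]
which gives \eqref{eq:Y}. By \eqref{eq:wprime} we have $z\ge R$, so $\Phi\le Y\le B\le x\e^{-x}$ on $(0,x_c)$. Since $\Phi(x)\to\Upsilon>0$ as $x\to\infty$, this forces $x_c<\infty$. The equality case of \eqref{eq:wprime} now gives
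\begin{equation}\label{eq:boundary}
Y(x_c)=B(x_c),
\end{equation}
and this is \eqref{eq:exact} by \eqref{eq:Y} and \eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:apriori}]
Since $\sum_kk(k-1)\pi_k(x)=x^2$ and $p_k\le q_k\le\eps$ for $k\ge3$, we have
\begin{equation}\label{eq:crude}
\Phi'(x)\le\eps x^2,\qquad B(x)\ge x\e^{-x}-\eps x^2,\qquad M(x)\le\eps x^2.
\end{equation}
We claim that $Y(x)<\eps x$ on $(0,1\wedge x_c]$. This holds near $0$, and $Q\ge\frac12$ on $[0,1]$. At a first point of equality, \eqref{eq:Y} would give $\eps x\le\eps x/3+2\eps^2x$, which is false for small $\eps$. This proves the claim. On the other hand $B(x)>\eps x$ on $(0,1]$ by \eqref{eq:crude}. So \eqref{eq:boundary} implies $x_c>1$, and the claim gives $\cE(1)\le2\eps^2$.

By \eqref{eq:Y} the function $Y$ is non-negative and non-decreasing, so $Y\le B(x_c)\le\mu$. Thus
\begin{equation}\label{eq:Ebound}
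\cE(x_c)\le2\eps^2+\mu^2\int_1^{x_c}\frac{\e^y}{y^2(1+y)}\dd y.
\end{equation}
On $[1,x_c]$ we have $\mu\e^y/y\le1$, so the last term is at most $\mu\int_1^\infty\frac{\mathrm{d}y}{y(1+y)}=\mu\ln2$. From \eqref{eq:exact} and \eqref{eq:crude} we get
\[
3\eps\,\pr(X_1\ge3)\le M(x_c)\le x_c\e^{-x_c}\le\frac{\eps x_c^2+2\eps^2}{1-\ln2}.
\]
Taking logarithms proves (a). The integral in \eqref{eq:Ebound} is $\cO(\e^{x_c}/x_c^3)$, and we have just seen that $\eps=\cO(\mu)$. This proves (b).

Finally, $0\le B(x_c)\le\mu-\sum_{k\ge3}kq_k\pi_k(x_c)=x_c(\e^{-x_c}-\kappa(x_c))$. This is (c) at $x=x_c$. The general case follows because $\kappa/Q_2$ is a non-negative combination of the increasing functions $x^j/(1+x)$, $j\ge2$.
\end{proof}

\section{Size of the giant component}\label{sec:giant}

\subsection{The two stages of the process}\label{subsec:stages}

We use Notation~\ref{not:finite} and write $L:=L_n$. Under the assumptions of Theorem~\ref{thm:giant} both $L$ and $S$ tend to infinity. Put $K:=L^{1/4}$. Since $h\le S\le hL$, we have
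\begin{equation}\label{eq:KS}
n\e^{-L}\le KS\le L^{5/4}\e^{1-L}n=o(n).
\end{equation}

\begin{definition}[Unit-rate clock]
Let $U$ be the current number of unsaturated vertices. While $U\ge2$, each pair of unsaturated vertices is \emph{proposed} at rate $1/(U-1)$, and a proposed pair is joined unless it is already an edge. Let $G(x)$ be the graph at time $x$. Its successive values are distributed as those of $(G^{n,\ell})_{\ell\ge0}$, and we identify the two sequences.

Let $V$ be the number of unsaturated ordinary vertices and $I$ the number of isolated ordinary vertices. Then $F:=V+I$ is the total unused capacity of the ordinary vertices. Let $T_a$ be the first time when $V\le a$, and let $T:=T_{KS}$.
\end{definition}

The \emph{early stage} ends at time $T$. We describe the graph at that time in the following terms.

\begin{definition}[Legs and segments]
Each edge-end at a special vertex starts a \emph{leg}: follow the edge, and continue through ordinary vertices of degree $2$ as long as possible. The leg is \emph{closed} if it ends at a special vertex. Otherwise it ends at an ordinary vertex of degree $1$, its \emph{tip}.

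A \emph{plain path} is a component that is a path of ordinary vertices (possibly a single vertex). A \emph{segment} is a plain path of $G(T)$ with at least three vertices. Let $\cB$ be the set of ordinary vertices of degree $1$ in $G(T)$ whose neighbor is saturated.
\end{definition}

Both ends of a segment belong to $\cB$, and every other element of $\cB$ is a tip.

\begin{lemma}[The graph at the end of the early stage]\label{lem:early}
Under the assumptions of Theorem~\ref{thm:giant}, the graph $G(T)$ has the following properties.
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\sum_{v\in\cH}|\deg(v)-\td(v)|=\op(S)$, and $\Op(S/L)$ special vertices are unsaturated.
\item $V(T)-|\cB|=\op(S)$.
\item There are $\op(S)$ closed legs.
\item The segments cover $n-\op(n)$ vertices, and the sum of their squared sizes is $\op(n^2)$.
\end{enumerate}
\end{lemma}

In the late stage we will meet a configuration model. Here this means that an even number $m$ of \emph{points} is partitioned into \emph{blocks}, and a uniform perfect matching of the points defines a multigraph on the blocks. We must allow a positive fraction of the points to lie in blocks of unbounded size.

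\begin{lemma}[Configuration model with large blocks]\label{lem:CM}
Let $m\to\infty$, and suppose that for each $k\ge1$ the fraction of points in blocks of size $k$ tends to $\nu_k$, where $\nu_1>0$. Let $\xi$ be the smallest fixed point in $[0,1]$ of $f(z):=\sum_k\nu_kz^{k-1}$. Then the component with the most edges contains a fraction $1-\xi^2+\op(1)$ of the edges, and the largest fraction in any other component is $\op(1)$.
\end{lemma}

\begin{claim}[Continuity of fixed points]\label{cl:fixed}
Let $f_j$ and $f$ be power series with non-negative coefficients of sum at most $1$. If $f(0)>0$ and $f_j\to f$ pointwise on $[0,1)$, then their smallest fixed points in $[0,1]$ satisfy $\xi_j\to\xi$.
\end{claim}

We prove Lemma~\ref{lem:early} in Section~\ref{subsec:early}, and the other two statements in Section~\ref{subsec:CM}. First we derive the theorem from them.

\subsection{The late stage}

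\begin{proof}[Proof of Theorem~\ref{thm:giant}]
Write $u:=u(\ell)$, and let $n_k$ be the number of special vertices with constraint $k$ (so $n_2=0$). By passing to subsequences, we may assume that $u/S$ has a limit in $[0,\infty]$ and that the limits
\[
\nu_1:=\lim\frac{u+n_1}{u+S},\qquad\nu_k:=\lim\frac{kn_k}{u+S}\quad(k\ge2)
\]
exist. In Steps 1--4 we assume that $u=\cO(S)$ and $\nu_1>0$. The coefficients of $f_{n,\ell}$ converge to those of the function $f$ of Lemma~\ref{lem:CM}, so $\xi_n(\ell)\to\xi$ by Claim~\ref{cl:fixed}.

\smallskip

\emph{Step 1: the unused capacity.} Let $b:=10+S/K=o(S)$. By Claim~\ref{cl:clock} below, $\ev[T_b-T\mid G(T)]=\cO(\ln K)$. An unsaturated vertex gains edges at rate at most $1$. So by Lemma~\ref{lem:early}(a), the total degree of $\cH$ grows by $\Op(S\ln K/L)=\op(S)$ during $[T,T_b]$. Let $\ell_x$ be the number of edges of $G(x)$. Summing degrees, we get
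\begin{equation}\label{eq:capacity}
\sum_{v\in[n]}\td(v)-2\ell_x=F(x)+\op(S)\qquad\text{uniformly in }x\in[T,T_b].
\end{equation}
As $F(T)\ge KS-2$ and $u=\cO(S)$, whp $\ell_T<\ell$. We work on this event and call the edges of $G^{n,\ell}$ outside $G(T)$ \emph{new}.

The value of $F$ in $G^{n,\ell}$ is $u+\op(S)$. Indeed, if $\ell\le\ell_{T_b}$, this follows from \eqref{eq:capacity}. Otherwise this value is at most $2b$, and $u\le2b+\op(S)$ by \eqref{eq:capacity}.

A new edge is \emph{regular} if both of its ends lie in $\cB$, and \emph{exceptional} otherwise. At most $2b$ edges are added at ordinary vertices after $T_b$, so only $\op(S)$ new edges join an ordinary vertex to a special one. By Lemma~\ref{lem:early}(b), only $\op(S)$ new edges meet an ordinary vertex outside $\cB$. All remaining exceptional edges lie within the set of special vertices unsaturated at time $T$. Therefore
\begin{equation}\label{eq:exceptional}
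\text{the exceptional edges cover $\op(S)$ vertices.}
\end{equation}
Let $\cB_0$ be the set of vertices of $\cB$ not covered by regular edges. By \eqref{eq:exceptional} and Lemma~\ref{lem:early}(b), its size differs by $\op(S)$ from the value of $F$ in $G^{n,\ell}$. Thus $|\cB_0|=u+\op(S)$.

\smallskip

\emph{Step 2: exchangeability.} The evolution after time $T$ depends only on the unused capacities and on the edges between unsaturated vertices. Every vertex of $\cB$ has unused capacity $1$ and no unsaturated neighbor. So, given $G(T)$, the law of the set of new edges is invariant under permutations of $\cB$. This has two consequences.
\begin{enumerate}[label=(\roman*)]
\item Given $G(T)$ and $|\cB_0|$, the set $\cB_0$ is a uniform subset of $\cB$ of that size.
\item Given $G(T)$, $\cB_0$ and the exceptional edges, the regular edges form a uniform perfect matching of $\cB\setminus\cB_0$. Indeed, the permutations of $\cB\setminus\cB_0$ fix the given data and act transitively on these matchings.
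\end{enumerate}
Call a segment \emph{intact} if neither of its ends is in $\cB_0$. We have $|\cB_0|/|\cB|=\Op(1/K)$, there are $\Op(S)$ tips, and there are at most $KS$ segments. By (i) and Markov's inequality, $\op(S)$ tips lie in $\cB_0$, and $\op(S)$ segments have both ends in $\cB_0$. Hence $u+\op(S)$ segments have exactly one end in $\cB_0$. In the same way, (i) and Lemma~\ref{lem:early}(d) show that the intact segments cover $n-\op(n)$ vertices.

\smallskip

\emph{Step 3: the configuration model.} Condition on the data in (ii), and let $G^\circ$ consist of $G(T)$ and the exceptional edges. Each intact segment is a component of $G^\circ$. Our \emph{points} are the vertices of $\cB\setminus\cB_0$ that are not ends of intact segments. Two points lie in the same \emph{block} if they lie in the same component of $G^\circ$.

For $v\in\cH$ let $g(v)$ be the number of points that are tips of legs of $v$ in $G(T)$. A leg fails to contribute only if it is closed, or its tip is outside $\cB$, or its tip is in $\cB_0$. So $\sum_{v\in\cH}|g(v)-\td(v)|=\op(S)$ by Lemma~\ref{lem:early}(a)--(c) and Step~2. The other points come from the segments with exactly one end in $\cB_0$, one from each. Hence the number of points is $m=u+S+\op(S)$.

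If we delete the first edge of every closed leg from $G(T)$, then the components split the points into groups of sizes $g(v)$, $v\in\cH$, and $u+\op(S)$ further singletons. Restoring these edges and adding the exceptional ones affects only $\op(S)$ components, by \eqref{eq:exceptional} and Lemma~\ref{lem:early}(c). So for each fixed $k$ the fraction of points in blocks of size $k$ tends to $\nu_k$ in probability.

To \emph{suppress} an intact segment, remove its two ends from the matching and match their partners with each other; if its ends are matched together, just remove them. Under this operation each perfect matching of $2j$ elements has exactly $2j+1$ preimages, so uniformity is preserved. Suppressing all intact segments therefore leaves a uniform perfect matching $\cM$ of the points. The components of the resulting configuration model correspond to the components of $G^{n,\ell}$ that contain a point. We apply Lemma~\ref{lem:CM} conditionally, along subsequences on which the block fractions converge almost surely. It shows that one component contains a fraction $\theta=1-\xi^2+\op(1)$ of the edges of $\cM$, and that the largest fraction in any other component is $\theta'=\op(1)$.

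\smallskip

\emph{Step 4: counting vertices.} Condition also on $\cM$. Fix two intact segments and suppress all the others. There are $(m+1)(m+3)$ equally likely outcomes. Exactly $m(m-2)$ of them put the two segments on distinct edges of $\cM$, with four outcomes for each ordered pair of edges. So, up to total variation distance $\cO(1/m)$, the two segments lie on two independent uniform edges of $\cM$.

Let $W$ be the total size of the intact segments and $W_2$ the sum of their squared sizes. Define the \emph{mass} of a component of $G^{n,\ell}$ as the total size of the intact segments in it. Let $X$ be the mass of the component that carries the fraction $\theta$. Then, conditionally,
\[
\ev(X-\theta W)^2\le W_2+\cO(n^2/m),
\]
and the expected sum of the squared masses of all other components is at most $W_2+\theta'n^2+\cO(n^2/m)$. Both bounds are $\op(n^2)$, and $W=n-\op(n)$. This proves the theorem when $u=\cO(S)$ and $\nu_1>0$.

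\smallskip

\emph{Step 5: the remaining cases.} For any step $\ell'$ put $\alpha:=f_{n,\ell'}(0)$. Then $\alpha\le f_{n,\ell'}(z)\le\alpha+(1-\alpha)z^2$, so $\alpha\le\xi_n(\ell')\le\alpha/(1-\alpha)$. Note also that $C_1$ is non-decreasing along the process.

If $u/S\to\infty$, then $\xi_n(\ell)\to1$. Apply the case already proved at a later step $\ell'$ with $u(\ell')=cS+\cO(1)$, and let $c\to\infty$. This gives $C_1(G^{n,\ell})=\op(n)$, as required.

If $\nu_1=0$, then $\xi_n(\ell)\to0$. Use an earlier step $\ell'$ with $u(\ell')=cS+\cO(1)$, and let $c\to0$. This gives $C_1(G^{n,\ell})=n-\op(n)$, and hence $C_2(G^{n,\ell})=\op(n)$.
\end{proof}

\subsection{The early stage}\label{subsec:early}

The goal of this section is to prove Lemma~\ref{lem:early}. Let $\cL$ be the generator of the finite Markov chain $G(x)$. We repeatedly use Dynkin's formula and the following observation. While $V\ge2$, an isolated ordinary vertex gains an edge at rate exactly $1$, and an ordinary vertex of degree $1$ does so at a rate between $1-1/(V-1)$ and $1$.

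\subsubsection{Paths and legs}

The next two claims hold for arbitrary constraints, with absolute implied constants.

\begin{claim}[Clock estimates]\label{cl:clock}
If $10\le b\le a<n-h$, then
\begin{equation}\label{eq:clock}
\ev\int_0^{T_a}\frac{\mathrm{d}x}{V(x)}\le\frac{10}{a}\qquad\text{and}\qquad\ev[T_b-T_a\mid G(T_a)]\le4\ln\frac{2a}{b-2}.
\end{equation}
\end{claim}

\begin{proof}
Before $T_b$ we have $V\le F\le2V$ and $\cL F\le-V/2$. By convexity, $\cL(1/F)\ge V/(2F^2)\ge1/(8V)$ and $\cL(-\ln F)\ge1/4$. Now apply Dynkin's formula, using $a-2\le F(T_a)\le2a$ and $F(T_b)\ge b-2$.
\end{proof}

\begin{claim}[Rare connections]\label{cl:paths}
Let $10\le a<n-h$ and $s\ge\max(h,1)$. Let $\sigma\le T_a$ be a stopping time before which the total degree of $\cH$ is at most $s$. Then in $G(\sigma)$
\begin{enumerate}[label={\upshape(\alph*)}]
\item the expected number of closed legs is $\cO(s^2/a)$;
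\item a given ordinary vertex lies outside the plain paths with probability $\cO(s/a)$;
\item two given distinct ordinary vertices lie in the same plain path with probability $\cO(1/a)$.
\end{enumerate}
\end{claim}

\begin{proof}
In a component that meets $\cH$, every unsaturated vertex is a special vertex or a tip. Before $\sigma$ there are at most $2s$ such vertices. Closed legs are created, two at a time, only when two of them are joined. A plain path has at most two unsaturated vertices. Its vertices leave the plain paths only if it is closed into a cycle or joined to a special vertex or a tip, and at most $4s+1$ pairs do this. At most $4$ pairs merge two given plain paths. Each pair is proposed at rate at most $2/V$, so the three bounds follow from \eqref{eq:clock}.
\end{proof}

\subsubsection{Degrees of the special vertices}

From here until the end of Section~\ref{subsec:early} we make the assumptions of Theorem~\ref{thm:giant}.

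\begin{claim}[Length of the early stage]\label{cl:T}
We have $T=(1+\op(1))L$.
\end{claim}

\begin{proof}
Fix $\gamma\in(0,\frac12)$ and let $n$ be large. Before $T$, each unsaturated ordinary vertex gains edges at rate at least $1-\gamma$. So the probability that $T>x$ and a given ordinary vertex is unsaturated at time $x$ is at most $(1+x)\e^{-(1-\gamma)x}$. Markov's inequality and \eqref{eq:KS} give
\[
\pr(T>x)\le\e^L(1+x)\e^{-(1-\gamma)x},
\]
which tends to $0$ for $x=L/(1-2\gamma)$.

Let $\tau\le T$ be the first time when $I\le KS$. We have $\cL I=-I$, and $I$ drops by at most $2$ at a jump. So $\cL(1/I)\le1/(I-2)\le(1+\gamma)/I$ before $\tau$, and $\e^{-(1+\gamma)x}/I(x)$ stopped at $\tau$ is a supermartingale. Therefore
\[
\pr(T\le x)\le\pr(\tau\le x)\le\frac{KS\,\e^{(1+\gamma)x}}{n-h}.
\]
By \eqref{eq:KS} this tends to $0$ for $x=L/(1+2\gamma)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:early}(a), (c) and (d)]
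For $v\in\cH$ let $N_v(x)$ count the proposals containing $v$ up to time $x$. Once $v$ is saturated or $U=1$, we continue $N_v$ with an independent Poisson process of rate $1$. The counting process $N_v$ has constant intensity $1$, so it is a Poisson process. We do not need independence between different vertices.

On the event $|T-L|\le\gamma L$ we have
\[
|N_v(T)-L|\le|N_v((1-\gamma)L)-L|+|N_v((1+\gamma)L)-L|,
\]
and the right-hand side has mean at most $2\gamma L+\cO(\sqrt L)$. Since $\gamma>0$ is arbitrary, the elementary inequality \eqref{eq:concave}, Claim~\ref{cl:T} and Markov's inequality give
\begin{equation}\label{eq:degrees}
\sum_{v\in\cH}\big|d(v)\wedge N_v(T)-\td(v)\big|=\op(S).
\end{equation}

Let $\sigma$ be the minimum of $T$ and the first time when the total degree of $\cH$ exceeds $2S$. The degree of $v$ at time $T$ is at most $d(v)\wedge N_v(T)$, so $\sigma=T$ whp. Before $\sigma$, existing edges that meet $\cH$ are proposed at total rate at most $4S/V$. By \eqref{eq:clock} the expected number of these rejected proposals is $\cO(1/K)$. So whp every $v\in\cH$ has degree exactly $d(v)\wedge N_v(T)$ at time $T$, and \eqref{eq:degrees} gives the first part of (a).

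Call $v\in\cH$ \emph{big} if $d(v)>L/2$, and \emph{small} otherwise. There are at most $2S/L$ big vertices. Whp $T\ge3L/4$, and then every small $v$ that is unsaturated at time $T$ satisfies $N_v(3L/4)<L/2$. For each $v$ this has probability $\cO(1/L)$ by Chebyshev's inequality. Hence
\begin{equation}\label{eq:small}
\sum_{v\text{ small, unsaturated at }T}d(v)=\Op(S/L),
\end{equation}
which completes the proof of (a).

Finally, apply Claim~\ref{cl:paths} with $a=KS$ and $s=2S$. It shows that $G(T)$ has $\Op(S/K)$ closed legs, that $\Op(n/K)$ ordinary vertices lie outside the plain paths, and that the squared sizes of the plain paths sum to at most $n+\Op(n^2/(KS))$. The plain paths with at most two vertices cover at most $V(T)=o(n)$ vertices. This proves (c) and (d).
\end{proof}

\subsubsection{Unsaturated ordinary vertices}

\begin{proof}[Proof of Lemma~\ref{lem:early}(b)]
Let $P$ be the number of plain paths with two vertices, and let $Z$ be the number of ordinary vertices of degree $1$ whose neighbor is big. By \eqref{eq:small},
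\[
V(T)-|\cB|\le I(T)+2P(T)+Z(T)+\Op(S/L).
\]
It remains to show that $I(T)$, $P(T)$ and $Z(T)$ are $\op(S)$.

Put $\rho:=I/V$. A two-vertex plain path is created at rate $\binom I2/(U-1)\le\rho I/2$, and each one is destroyed at rate $2-2/(U-1)$. The count $Z$ increases only when a big vertex gains an edge. So before $T$,
\begin{equation}\label{eq:drifts}
\cL I=-I,\qquad\cL P\le\rho I/2-2P+2,\qquad\cL Z\le2S/L-Z+2.
\end{equation}
Let $X$ be any of $I,P,Z$, so that $0\le X\le V$. If a jump changes $(X,V)$ to $(X+\alpha,V-\beta)$, then $\alpha\le2$, $0\le\beta\le2$ and
\[
\frac{X+\alpha}{V-\beta}-\frac XV=\frac\alpha V+\frac{X\beta}{V^2}+\frac{\beta(\alpha V+X\beta)}{V^2(V-\beta)}\le\frac\alpha V+\frac{X\beta}{V^2}+\frac{4\beta}{V(V-2)}.
\]
Since $-\cL V\le V-I$, it follows that $\cL(X/V)\le\big(\cL X+(1-\rho)X\big)/V+4/(V-2)$. With \eqref{eq:drifts} we obtain
\begin{equation}\label{eq:ratios}
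\cL\rho\le-\rho^2+\frac{\cO(1)}{V},\qquad\cL\frac PV\le\frac{\rho^2}2-\frac PV+\frac{\cO(1)}{V},\qquad\cL\frac ZV\le\frac{\cO(1+S/L)}{V}.
\end{equation}
As $Z(0)=0$ and $V(T)\le KS$, the last inequality and \eqref{eq:clock} give $\ev Z(T)=\cO(1+S/L)=o(S)$.

Let $\zeta:=(I+P)/V\in[0,1]$. By \eqref{eq:ratios} we have $\cL\zeta\le-\zeta^2/4+\cO(1/V)$. Let $\tau$ be the first time when $\zeta\le L^{-1/3}$. Dynkin's formula on $[0,\tau\wedge T]$ and \eqref{eq:clock} give $\ev[\tau\wedge T]=\cO(L^{2/3})$. So $\tau<T$ whp by Claim~\ref{cl:T}. Dynkin's formula on $[\tau\wedge T,T]$ gives
\[
\ev[\zeta(T);\,\tau<T]\le L^{-1/3}+\cO(1/(KS)).
\]
Multiplying by $KS$, we get $I(T)+P(T)=\Op(SL^{-1/12}+1)=\op(S)$. The proof of Lemma~\ref{lem:early} is complete.
\end{proof}

\subsection{The configuration model with large blocks}\label{subsec:CM}

\begin{proof}[Proof of Claim~\ref{cl:fixed}]
By convexity, $f_j(z)>z$ on $[0,\xi_j)$ and $f_j(z)\le z$ on $[\xi_j,1]$, and the same holds for $f$ and $\xi$. In fact $f(z)<z$ on $(\xi,1)$. Otherwise $f(z)=z$ on an interval, hence everywhere, contradicting $f(0)>0$. So every $z\in[0,\xi)$ is eventually smaller than $\xi_j$, and every $z\in(\xi,1)$ is eventually at least $\xi_j$.
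\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:CM}]
For uniformly bounded block sizes, the statement is contained in the theorem of Molloy and Reed~\cite{MR95,MR98}, in the form given by Janson and Luczak \cite[Theorem~2.3]{JL}. We deduce the general case.

Fix $j\ge3$. Cut each block of size greater than $j^2$ into blocks of size $j$ and fewer than $j$ singletons. This can only split components. Along a subsequence the new block fractions converge, and their generating function $f_j$ satisfies $f_j(0)\ge\nu_1$ and $|f_j(z)-f(z)|\le1/j+z^{j-1}$. Apply the bounded case and let $j\to\infty$. By Claim~\ref{cl:fixed}, some component of the original model contains a fraction at least $1-\xi^2-\op(1)$ of the edges.

For the converse, fix $r$. Explore the component of a uniformly chosen edge, and stop as soon as it is known to have more than $r$ edges. Only boundedly many points are seen before the last step. So each revealed partner lies in a new block of size $k$ with probability $\nu_k+o(1)$, and in an old block with probability $o(1)$. The exploration thus converges to that of two independent Galton--Watson trees, in which an individual has $k-1$ children with probability $\nu_k$ and infinitely many with probability $1-\sum_k\nu_k$. Both trees are finite with probability $\xi^2$.

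The explorations from two independently chosen edges are asymptotically independent, for the same reason. Hence the fraction of edges in components with at most $r$ edges converges in probability to a constant, and this constant increases to $\xi^2$ as $r\to\infty$. Together with the lower bound, this proves both assertions.
\end{proof}

This completes the proof of Theorem~\ref{thm:giant}.

\subsection{The threshold and the final graph}

\begin{proof}[Proof of Corollary~\ref{cor:final}]
(a) For large $n$ we have $\td=d$. By \eqref{eq:fn}, a number $z\in[0,1)$ is a fixed point of $f_{n,\ell}$ if and only if
\[
u(\ell)=\sum_{v\in\cH}d(v)\big(z+z^2+\dots+z^{d(v)-2}\big).
\]
On $[0,1]$ the right-hand side increases strictly from $0$ to $\sum_{v\in\cH}d(v)(d(v)-2)=u(\ell_c)$, with derivative at most $\Delta^3h$. So $\xi_n(\ell_c)=1$. For $\ell=\lceil\ell_c+\gamma h\rceil$ we have $u(\ell)\le u(\ell_c)-2\gamma h$, and hence $1-\xi_n(\ell)^2\ge1-\xi_n(\ell)\ge2\gamma/\Delta^3$. Now apply Theorem~\ref{thm:giant}.

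(b) If $\sum_v(d(v)-2)\to\infty$, then Theorem~\ref{thm:giant} applies with $\xi_n(\infty)=0$.

Suppose instead that $\sum_v(d(v)-2)\le c$ along a subsequence, where $c\ge1$. Then $h\le c$, and the total degree of $\cH$ never exceeds $3c$. Fix distinct ordinary vertices $v,w$ and a large constant $a=a(c)$. By Claim~\ref{cl:paths}, with probability at least $3/4$ they lie in two different plain paths of $G(T_a)$. By symmetry, $v$ is unsaturated at time $T_a$ with probability at most $a/(n-h)=o(1)$. If $v$ is saturated, then its path has at least three vertices, and the next edge closes it into a cycle with probability at least $(a+c)^{-2}$.

So for large $n$, the vertices $v$ and $w$ lie in different components of $G^{n,\infty}$ with probability at least $\frac12(a+c)^{-2}$. This holds for every pair of ordinary vertices, which rules out $C_1(G^{n,\infty})=n-\op(n)$.
\end{proof}

\end{document}
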